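# Integrality of volumes of representations: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucher, Burger and Iozzi stated a two-part integrality theorem for volumes of representations of hyperbolic lattices in even dimensions at least 4. We give a short proof of the second part in full. The first part, concerning toric cusps, is false as stated: we construct a hyperbolic 4-manifold with only toric cusps and a representation of normalized volume ±1/2. Our proof gives the exact correction term in every even dimension at least 4.

## 1. Introduction

Let $n\ge4$ be even and $G=\mathrm{Isom}^+(\mathbb H^n)$. Let $\Gamma<G$ be a torsion-free lattice, $M=\Gamma\backslash\mathbb H^n$, and $\rho:\Gamma\to G$ a representation. Put
$$v(\rho)=\frac{2\,\mathrm{Vol}(\rho)}{\mathrm{Vol}(S^n)}.$$
Let $B_{n-1}$ be the least integer such that every closed flat $(n-1)$-manifold is covered by a torus with that degree.

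### Previous work

It is classical that $v(\rho)\in\mathbb Z$ when $M$ is closed. Theorem 1.1 of Bucher–Burger–Iozzi [BBI] asserts:

1. If all cusps of $M$ are toric, then $v(\rho)\in\mathbb Z$.
2. In general, $v(\rho)\in\frac1{B_{n-1}}\mathbb Z$.

Their argument uses an integral bounded Euler class, the Wigner and van Est isomorphisms, and the continuous cohomology of a parabolic subgroup. The simplest later argument I know is Kim's [K22]. It uses the equivalence of several definitions of volume, Hopf's angle-sum formula, and a degeneration of piecewise geodesic maps. Both papers deduce (1) and (2) from the claim that a torus contributes nothing to $v(\rho)$ modulo $\mathbb Z$. That claim has one exception.

### What is new

Let $D\cong(\mathbb Z/2)^{n-1}$ be the group of diagonal matrices in $\mathrm{SO}(n)<G$. Call a cusp **exceptional** if $\rho$ maps its translation lattice onto a conjugate of $D$.

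**Theorem A.**

1. *If all cusps of $M$ are toric and exactly $k$ of them are exceptional, then $v(\rho)\equiv k/2\pmod{\mathbb Z}$.*
2. *In general, $v(\rho)\in\frac1{B_{n-1}}\mathbb Z$.*

**Theorem B.** *There are an orientable finite-volume hyperbolic 4-manifold with 24 cusps, all toric, and a representation $\rho$ with exactly five exceptional cusps. It satisfies $v(\rho)=\pm\frac12$.*

Thus assertion (2) is proved as stated. Assertion (1) cannot be proved, because it is false. It holds for a given $\rho$ exactly when $k$ is even, for example whenever $\rho(\Gamma)$ contains no copy of $(\mathbb Z/2)^{n-1}$. I do not decide whether odd $k$ also occurs for $n\ge6$.

The proof of Theorem A starts from the definition of volume in [BBI] and uses none of their lemmas. Its tools are one explicit differential form, Stokes' theorem, the degree of a map, and Bieberbach's theorem. It needs no cohomology of Lie groups, classifying spaces, angle formula, or degeneration argument. The required Gauss–Bonnet formula is proved along the way.

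### Where the earlier arguments fail

The proof of [BBI, Lemma 5.6] states that an abelian subgroup of $\mathrm O(2)$ not contained in $\mathrm{SO}(2)$ has order two. This overlooks the group $\{\mathrm{diag}(\pm1,\pm1)\}$.

The proof of [K22, Lemma 2.5] flattens simplices into an invariant plane and infers that their angles at the cone point tend to zero. This can fail if the flattened opposite faces pass through the cone point. Lemma 4 below shows that this is unavoidable at an exceptional cusp.

### Credit

Localizing $v(\rho)$ at the cusps is the strategy of [BBI], and the use of an invariant plane appears in [K22]. Lemmas 1 and 2 are Chern's transgression argument [C] in constant curvature. We obtain his form from the complex quadric, a familiar setting for hyperbolic volumes (see [G]). For orthogonal representations, the invariant in Lemma 4 is the Cheeger–Simons Euler character [CS]. Its exceptional value is analogous to the fractional Chern–Simons invariants of commuting triples [BFM].

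## 2. Proof of Theorem A

Use the hyperboloid model, with $\langle x,x\rangle=-x_0^2+x_1^2+\dots+x_n^2$, so that $\mathrm{SO}(n)$ is the stabilizer of $e_0$. Let $\mathrm{vol}$ be the volume form and put $\omega=2\,\mathrm{vol}/\mathrm{Vol}(S^n)$. Let
$$U=\{(x,u):x\in\mathbb H^n,\ \langle x,u\rangle=0,\ \langle u,u\rangle=1\}$$
be the unit tangent bundle, with projection $\mathrm{pr}:U\to\mathbb H^n$. The pullback of an invariant form by an equivariant map is always regarded as a form on the quotient.

### Step 1. Gauss–Bonnet

**Lemma 1.** *There is a $G$-invariant $(n-1)$-form $\eta$ on $U$ with $d\eta=\mathrm{pr}^*\omega$ and with integral $\pm1$ on each fibre.*

*Proof.* Extend $\langle\ ,\ \rangle$ complex bilinearly. On the quadric $Q=\{z\in\mathbb C^{n+1}:\langle z,z\rangle=-1\}$ consider the $G$-invariant form
$$\Omega_z(w_1,\dots,w_n)=\mathrm{Re}\,\det(z,w_1,\dots,w_n).$$
It is closed, being the real part of a holomorphic form of top degree. It restricts to $\mathrm{vol}$ on $\mathbb H^n$. Define
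$$F:[0,\pi]\times U\to Q,\qquad F_t(x,u)=x\cos t+iu\sin t,$$
$$\eta=-\frac1{\mathrm{Vol}(S^n)}\int_0^\pi\iota_{\partial_t}F^*\Omega\;dt .$$
We have $F_0(x,u)=x$ and $F_\pi(x,u)=-x$. Since $n+1$ is odd, $F_\pi^*\Omega-F_0^*\Omega=-2\,\mathrm{pr}^*\mathrm{vol}$. The homotopy formula gives $d\eta=\mathrm{pr}^*\omega$.

Over $x=e_0$, the map $F$ gives polar coordinates on the sphere
$$\{ae_0+iw:\ (a,w)\in\mathbb R\times\mathbb R^n,\ a^2+|w|^2=1\}.$$
On this sphere, $\Omega$ is $i^n=\pm1$ times the round volume form. Hence $\eta$ has integral $\pm1$ on the fibre. ∎

**Lemma 2.** *Let $X$ be a compact oriented $n$-manifold, and let $f:\widetilde X\to\mathbb H^n$ be smooth and equivariant for a homomorphism $\pi_1X\to G$. Then $f$ has a smooth equivariant lift $u$ to $U$ over $\partial X$, and every such lift satisfies*
$$\int_Xf^*\omega\equiv\int_{\partial X}u^*\eta\pmod{\mathbb Z}.$$

*Proof.* A lift is a unit section of the rank $n$ bundle on $X$ defined by $f^*T\mathbb H^n$. It exists over $\partial X$ because $\dim\partial X<n$. Extend it to a section over $X$ with finitely many zeros, all nondegenerate, and normalize away from the zeros. Apply Stokes' theorem outside small balls around the zeros. As the balls shrink, each of their boundaries contributes the integral of $\eta$ over a fibre, which is $\pm1$. ∎

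### Step 2. Reduction to the cusps

Let $N$ be a compact core of $M$, and let $C$ be a component of $\partial N$. Its group $\Lambda=\pi_1C$ is torsion-free. By Bieberbach's theorem, the translations form a normal subgroup $L\cong\mathbb Z^{n-1}$ of finite index $h=h_C$. Let $T\to C$ be the corresponding torus cover.

The abelian group $\rho(L)$ fixes a point of $\mathbb H^n\cup\partial\mathbb H^n$. Indeed, if it contains a non-elliptic element, it fixes the attracting fixed point of that element. Otherwise the fixed subspaces of its generators have a common point. This follows by induction, since an elliptic isometry preserving a totally geodesic subspace fixes a point of that subspace.

For $\xi\in\partial\mathbb H^n$, let $u_\xi:\mathbb H^n\to U$ be the unit vector field pointing to $\xi$, and put $\beta_\xi=u_\xi^*\eta$. Then $d\beta_\xi=\omega$. The stabilizer of $\xi$ preserves $\beta_\xi$ and is transitive on $\mathbb H^n$, so $\beta_\xi$ has constant norm. We obtain a **bounded $\rho(\Lambda)$-invariant primitive** $\beta_C$ of $\omega$ by averaging:

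- **(a)** If $\rho(L)$ fixes some $\xi\in\partial\mathbb H^n$, put $\beta_C=\frac1h\sum_{g\in\Lambda/L}\rho(g)^*\beta_\xi$.
- **(b)** Otherwise $\rho(L)$ fixes exactly one point of $\mathbb H^n$, since two fixed points would give a pointwise fixed geodesic. By normality, $\rho(\Lambda)$ fixes this point too. Average any $\beta_\xi$ over the compact stabilizer of the point.

Fix a smooth $\rho$-equivariant map $f:\widetilde N\to\mathbb H^n$.

**Lemma 3.** $\displaystyle v(\rho)=\int_Nf^*\omega-\sum_C\int_Cf^*\beta_C.$

*Proof.* We first recall the definition in [BBI, §4.2]. For a singular simplex $s$ of $N$ with lift $\tilde s$, let $\mathrm{str}\,s$ be the geodesic simplex with the same vertices as $f\circ\tilde s$. Geodesic simplices of a fixed dimension $\ge2$ have uniformly bounded volume, so $c(s)=\int_{\mathrm{str}\,s}\omega$ is a bounded cocycle. One obtains $v(\rho)$ by lifting its class through the isomorphism $H_b^n(N,\partial N)\to H^n_b(N)$ and evaluating on a relative fundamental cycle $z$. We take $z$ smooth.

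For an $(n-1)$-simplex $s$ in a boundary component $C$, put $b(s)=\int_{\mathrm{str}\,s}\beta_C$, lifting $s$ to the boundary component stabilized by $\Lambda$. Put $b=0$ on all other simplices. Then $b$ is bounded, and $c-\delta b$ vanishes on $\partial N$ by Stokes' theorem. Thus $v(\rho)=c(z)-b(\partial z)$.

Geodesic homotopy gives an equivariant prism operator $K$ with $\mathrm{str}\,s-f\circ\tilde s=\partial Ks+K\partial s$. Using $d\omega=0$, $d\beta_C=\omega$ and $\partial\partial z=0$, we get
$$c(z)-\int_Nf^*\omega=\int_{K\partial z}\omega=b(\partial z)-\sum_C\int_Cf^*\beta_C .$$
The lemma follows. ∎

Choose an equivariant lift $u$ of $f$ over $\partial N$. Lemmas 2 and 3 give
$$v(\rho)\equiv\sum_C\theta_C\pmod{\mathbb Z},\qquad\text{where }\ \theta_C=\int_C(u^*\eta-f^*\beta_C).\tag{$*$}$$

### Step 3. The torus

**Lemma 4.** *We have $h_C\theta_C\in\frac12+\mathbb Z$ if $C$ is exceptional, and $h_C\theta_C\in\mathbb Z$ otherwise.*

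*Proof.* Passing to the torus cover gives
$$h\theta_C=\int_Tu^*(\eta-\mathrm{pr}^*\beta_C).$$
Modulo $\mathbb Z$, this integral is the same for all smooth $L$-equivariant maps $u:\widetilde T=\mathbb R^{n-1}\to U$. To see this, join the projections of two such maps by the geodesic homotopy. On $T\times[0,1]$, apply Lemma 2 to $\eta$ and Stokes' theorem to $\beta_C$, and subtract. We may therefore choose $u$ conveniently.

In case (a), take $u=u_\xi\circ f$. The group $\Lambda/L$ acts on $T$ preserving orientation, so
$$\int_Tf^*\beta_C=\int_Tf^*\beta_\xi=\int_Tu^*\eta,$$
and the integral is zero. Such a cusp is not exceptional, because $-I\in D$ fixes no point at infinity.

In case (b), conjugate so that $\rho(L)\subset\mathrm{SO}(n)$. Take $u$ with values in the fibre $S^{n-1}$ over $e_0$, so that the integral becomes $\int_Tu^*\eta$. Since $L$ is abelian, $\mathbb R^n$ is an orthogonal sum of invariant lines and of planes on which $L$ acts by rotations. After a further conjugation there are three cases. In the last two we use that every basis of $L/2L$ lifts to a basis of $L$, as elementary matrices lift.

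*There is a plane on which $L$ acts by rotations.* Identify the plane with $\mathbb C$. Then $y\in L$ acts by $e^{i\ell(y)}$ for some linear form $\ell$ on $\mathbb R^{n-1}$. The equivariant map $u(y)=e^{i\ell(y)}$ has rank at most $1<n-1$, so $u^*\eta=0$.

*The group $\rho(L)$ is a proper subgroup of $D$.* Then $L/2L\to D$ has a nontrivial kernel, so $\rho$ kills a member of some basis of $L$. The flat sphere bundle is therefore pulled back from an $(n-2)$-torus. Take $u$ to be the pullback of a section over that torus. Again $u^*\eta=0$.

*The group $\rho(L)$ equals $D$.* Choose a basis of $L$ whose $j$-th member changes the signs of coordinates $j$ and $n$. In the corresponding coordinates on $\widetilde T$, let $u$ be the normalization of the equivariant, nowhere zero map
$$y\longmapsto\Big(\cos\pi y_1,\ \dots,\ \cos\pi y_{n-1},\ \prod_{j=1}^{n-1}\sin\pi y_j\Big).$$
It induces a map $(\mathbb R/2\mathbb Z)^{n-1}\to S^{n-1}$. The preimages of $(0,\dots,0,1)$ are the $2^{n-2}$ points with all $y_j=\pm\frac12$ and $\prod_j\sin\pi y_j=1$. At each of them, the first $n-1$ coordinates have Jacobian $(-\pi)^{n-1}$. So the degree is $\pm2^{n-2}$. This torus covers $T$ with degree $2^{n-1}$, and hence $\int_Tu^*\eta=\pm\frac12$. ∎

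If all cusps are toric, then every $h_C$ equals $1$. So $(*)$ and Lemma 4 prove **Theorem A(1)**.

### Step 4. General cusps

**Lemma 5.** *If $C$ is exceptional, then $4\nmid h_C$.*

*Proof.* We may assume $\rho(L)=D$. Then $\rho(\Lambda)$ lies in $\mathrm{SO}(n)$ and permutes the common eigenspaces of $D$, which are the coordinate axes. This gives a homomorphism $\Lambda/L\to S_n$.

Suppose $4\mid h$. The preimage of the alternating group then has even order. So there is $g\in\Lambda\setminus L$ with $g^2\in L$ and $\rho(g)=d\Pi$, where $d$ is diagonal and $\Pi$ is an even permutation matrix with $\Pi^2=I$. As $\det d=1$, we have $d\in\rho(L)$. After multiplying $g$ by an element of $L$, we may assume $\rho(g)=\Pi$.

Now $g^2$ lies in the kernel of $L\to D$. This kernel consists of the squares in $L$, so $g^2=l^2$ for some $l\in L$. Then $(glg^{-1})^2=l^2$ in the free abelian group $L$, so $g$ commutes with $l$. Hence $gl^{-1}$ has order two, although $\Lambda$ is torsion-free. ∎

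Write $B=B_{n-1}$. An abelian subgroup of finite index in a Bieberbach group consists of translations. So the index $h$ divides $B$ for every closed flat $(n-1)$-manifold. In particular $4\mid B$: take the mapping torus of a quarter turn of the square 2-torus, and multiply it by an $(n-4)$-torus.

If $C$ is not exceptional, then $h_C\mid B$. If $C$ is exceptional, then $h_C\mid B$, $4\mid B$ and $4\nmid h_C$, so $2h_C\mid B$. In both cases Lemma 4 gives $B\theta_C\in\mathbb Z$. By $(*)$, this proves **Theorem A(2)**. ∎

## 3. Proof of Theorem B

This section is not needed for Theorem A. It shows that the correction term cannot be removed. Here $n=4$, and $i,j,k,l$ denote distinct elements of $\{1,2,3,4\}$.

### The manifold

We use the regular ideal 24-cell and its standard three-colouring; see [KM, §1]. In the Klein model it is
$$O=\{y\in\mathbb R^4:\ \alpha\cdot y\le1\ \text{ for all 24 vectors }\alpha=\pm e_i\pm e_j\}.$$
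It has volume $4\pi^2/3$. Its 24 vertices $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$ are all ideal. The facet $O_\alpha$ has Lorentzian unit normal $e_0+\alpha$. Two distinct facets meet in $\mathbb H^4$ exactly when $\alpha\cdot\alpha'=1$, and then they are orthogonal. By Poincaré's theorem, the reflections in the facets generate the lattice
$$W=\langle\, r_\alpha\mid r_\alpha^2=1,\ \ r_\alpha r_{\alpha'}=r_{\alpha'}r_\alpha\ \text{ if }\alpha\cdot\alpha'=1\,\rangle .$$

Colour $\pm e_i\pm e_j$ by the partition $\{\{i,j\},\{k,l\}\}$. There are three colours, and adjacent facets have different colours. Send each $r_\alpha$ to the basis vector of $(\mathbb Z/2)^3$ indexed by its colour, and let $\Gamma<W$ be the kernel.

The group $\Gamma$ has index 8 and consists of words of even length. The stabilizer in $W$ of a point of $O\cap\mathbb H^4$ is generated by commuting reflections of distinct colours, so it injects into $(\mathbb Z/2)^3$. Thus $\Gamma$ is a torsion-free lattice in $G$.

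The six facets at a vertex $w$ form three parallel pairs $\{\alpha,2w-\alpha\}$, one pair of each colour. The stabilizer of $w$ is the reflection group of a Euclidean cube. It maps onto $(\mathbb Z/2)^3$, with kernel the translation group $L_w\cong\mathbb Z^3$ generated by the three products $r_\alpha r_{2w-\alpha}$. So $M=\Gamma\backslash\mathbb H^4$ has one cusp for each of the 24 vertices, and **all its cusps are toric**.

### The representation

Index ten unit spacelike vectors by the two-element subsets of $\{0,1,2,3,4\}$:
$$\nu_{0i}=-e_i,\qquad \nu_{ij}=e_0+e_k+e_l .$$
For distinct subsets $A,A'$, the product $\langle\nu_A,\nu_{A'}\rangle$ is $0$ if they meet and $-1$ if they are disjoint. Let $R_A$ be the reflection in $\nu_A^\perp$. Then $R_A$ and $R_{A'}$ commute if $A$ meets $A'$. Otherwise their product is parabolic.

Label the facets of $O$ by
$$\lambda(e_i+e_j)=\{i,j\},\qquad\lambda(e_i-e_j)=\{0,i\},\qquad\lambda(-e_i-e_j)=\{0,1\}.$$
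If $\alpha\cdot\alpha'=1$, then $\alpha$ and $\alpha'$ share a term $+e_i$ or a term $-e_i$. In the first case both labels contain $i$, and in the second both contain $0$. So $r_\alpha\mapsto R_{\lambda(\alpha)}$ respects the relations of $W$. It restricts to a representation $\rho:\Gamma\to G$.

### The exceptional cusps

- **$w=e_i$.** The generators of $L_w$ map to the three products $R_{ij}R_{0i}$. The four reflections involved have mutually orthogonal normals, so the image is conjugate to $D$. These four cusps are exceptional.
- **$w=-e_1$.** The generators map to $R_{0j}R_{01}$ for $j=2,3,4$. These generate $D$, so this cusp is exceptional.
- **$w=-e_i$ with $i\ne1$.** Both members of the pair $-e_i\pm e_1$ have label $\{0,1\}$, so one generator is killed.
- **$w=\frac12(\epsilon_1,\dots,\epsilon_4)$ with at least two minus signs**, say in positions $k,l$. The pairs $(\epsilon_ie_i-e_k,\ \epsilon_je_j-e_l)$ and $(\epsilon_ie_i-e_l,\ \epsilon_je_j-e_k)$ have the same labels, so two generators have the same image.
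- **$w=\frac12(\epsilon_1,\dots,\epsilon_4)$ with at least three plus signs**, say in positions $i,j,k$. The pair $(e_i+e_j,\ e_k+\epsilon_le_l)$ has disjoint labels, so the image is infinite.

The group $D$ is finite and needs three generators, so no cusp of the last three types is exceptional. There are exactly five exceptional cusps, and Theorem A gives $v(\rho)\in\frac12+\mathbb Z$. This already refutes assertion (1).

### The exact volume, computed independently of Section 2

We use the following standard formula [K16, §3]. Triangulate $M$ with its cusps as ideal vertices. Map the vertices of the lifted triangulation equivariantly to $\mathbb H^4\cup\partial\mathbb H^4$, sending finite vertices into $\mathbb H^4$. Then $\mathrm{Vol}(\rho)$ is the sum, over the 4-simplices of $M$, of the signed volumes of the geodesic simplices spanned by the images.

Let $P=O\cap\{y_1,\dots,y_4\ge0\}$. This is the right-angled polytope of [RT], and its volume is $\mathrm{vol}(O)/16=\pi^2/12$. Its ten facets $P_A$ lie in the mirrors of the $R_A$. Its vertices are
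$$p_0=0,\qquad q_0=\tfrac12(1,1,1,1),\qquad p_i=q_0-\tfrac12e_i,\qquad q_i=e_i .$$
For $0\le a\le4$, the finite vertex $p_a$ lies on $P_A$ exactly when $a\in A$. The ideal vertex $q_a$ lies on $P_A$ exactly when $a\notin A$.

Regard $O$ and $P$ as closed Euclidean polytopes. Put $\varphi(O)=P$, and for a proper face $E$ of $O$ put
$$\varphi(E)=\bigcap_{O_\alpha\supset E}P_{\lambda(\alpha)}.$$
This face is nonempty, as it suffices to check at the vertices of $O$:

- At $e_i$ all labels contain $i$, and at $-e_i$ all contain $0$.
- At $\frac12(1,1,1,1)$ all labels avoid $0$.
- At a half-integral vertex whose only minus sign is in position $l$, all labels avoid $l$.
- At a half-integral vertex with several minus signs, all labels avoid any minus position $l\neq1$.

If $\dim E\ge1$, the labels at $E$ meet pairwise, so they share an element or avoid two elements. In that case $\varphi(E)$ is not a single ideal vertex.

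Send the barycentre of $E$ to the barycentre of $\varphi(E)$. This defines a simplicial map $(O,\partial O)\to(P,\partial P)$ of barycentric subdivisions. It sends $O_\alpha$ into the mirror of $R_{\lambda(\alpha)}$, so it extends $W$-equivariantly.

To find its degree, consider the flag
$$P_{12}\ \supset\ P_{12}\cap P_{13}\ \supset\ P_{12}\cap P_{13}\cap P_{14}\ \supset\ \{p_1\}.$$
The label $\{1,j\}$ occurs only on $O_{e_1+e_j}$. This determines the facet, the 2-face and the edge of any preimage flag. That edge has endpoints $e_1$ and $\frac12(1,1,1,1)$, which map to $p_1$ and $q_0$ respectively. So there is exactly one preimage flag, and the degree is $\pm1$.

Both $r_\alpha$ and $R_{\lambda(\alpha)}$ reverse orientation, so the eight copies of $O$ in $M$ contribute equally. Since $\mathrm{Vol}(S^4)=8\pi^2/3$, we obtain
$$\mathrm{Vol}(\rho)=\pm8\cdot\frac{\pi^2}{12}=\pm\frac{2\pi^2}3,\qquad v(\rho)=\pm\frac12 .$$
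This proves Theorem B. ∎
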